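\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\tb}[1]{\textbf{#1}}
\newcommand{\ind}{\hspace*{5mm}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde O}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sig}{\operatorname{sig}}
\newcommand{\exc}{\operatorname{exc}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Refine}{\mathit{Refine}}
\newcommand{\Close}{\mathit{Close}}
\newcommand{\Cut}{\mathit{Cut}}
\newcommand{\Prune}{\mathit{Prune}}
\newcommand{\Letter}{\mathit{Letter}}
\newcommand{\Parts}{\mathit{Parts}}
\newcommand{\Update}{\mathit{Update}}

\begin{document}

\title{Linear-Time Minimization of DFAs with Large Alphabets}
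\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We show that a deterministic finite automaton with $n$ states and $m$ defined
transitions can be minimized in $O(m+n^{7/4+\eps})$ expected time, for every
fixed $\eps>0$.
The transition function may be partial, no assumption is made on its structure,
and the output is always correct.
Minimization thus takes linear time whenever the states have on average at
least $n^{3/4+\eps}$ outgoing transitions.
The best published bound has been $O(m\lg n)$.
The algorithm splits blocks using fingerprints instead of scanning transitions.
When this is too expensive, it uses a forward search to discard pairs of states
that cannot affect a fixed random sample of states.
The solution for the sample is then extended to all states in a constant number
of passes over the transitions.
\end{abstract}

\section{Introduction}

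Whether a deterministic finite automaton (DFA) can be minimized in linear time
is an old question.
We write $n$, $m$ and $\alpha$ for the numbers of states, transitions and
letters.
Hopcroft's algorithm takes $O(\alpha n\lg n)$ time~\cite{Hop71,Gri73,Knu01}.
Valmari and Lehtinen~\cite{VL08} and B\'eal and Crochemore~\cite{BC08} obtained
$O(m\lg n)$ for \emph{PT-DFAs}, that is, DFAs whose transition function may be
partial.
To our knowledge, no better general bound has been published.
Linear time is known for automata of special shapes, such as one-letter
automata~\cite{PTB85} and acyclic automata~\cite{Rev92}; see the
survey~\cite{BBCF10}.

The logarithm cannot be removed merely by choosing splitters more cleverly.
Berkholz, Bonsma and Grohe proved an $\Omega((m+n)\lg n)$ bound for refinement
algorithms that pay for the edges between the blocks they compare~\cite{BBG17}.
Groote, Martens and de Vink proved such a bound for deterministic systems with
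two letters, by counting the states that are moved to new blocks~\cite{GMV23}.

In this paper we minimize an arbitrary PT-DFA in $O(m+n^{7/4+\eps})$ expected
time (Theorem~\ref{main}).
The model is the word RAM with words of logarithmic length, and the expectation
is only over the random choices of the algorithm.
The bound is linear, and hence optimal, when $m\ge n^{7/4+\eps}$.
For total DFAs this means $\alpha\ge n^{3/4+\eps}$.
Our algorithm may still move states $\Theta(n\lg n)$ times, but it does not
read the transitions of a state each time that the state moves.
We do not settle the question for small alphabets.
In particular, we obtain no improvement for two letters.

The starting point is a data structure that, given a set $X$ of states, lists
the states that $X$ splits off from their blocks.
It spends roughly $|X|$ time per listed state, however many transitions enter
$X$.
This is cheap unless both $X$ and the list are long.
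For that case we first restrict the goal to deciding equivalence within a random
sample of states.
Then we prove a dichotomy.
Either a random one of the pending splits sets off many further splits and so
pays for itself, or most of the pending splits have only local consequences.
In the latter case one forward search disposes of a large share of them without
listing them.
The search may separate equivalent states, but never two in the sample.
Finally, we show that the solution for the sample yields a short sequence of
correct splits, after which all remaining splitters are easy.

Several ingredients come from elsewhere.
We use Hopcroft's halving rule and the array-based refinable partition
of~\cite{VL08}.
The forward search is a variant of the equivalence test of Hopcroft and
Karp~\cite{HK71}.
Random linear fingerprints go back to Freivalds~\cite{Fre77}.
Adding them up over a set to find what crosses its boundary is the idea behind
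graph sketches~\cite{AGM12,KKM13}, which Aamand et al.\ used to remove the
logarithms from $m$ in decremental connectivity~\cite{AKL23}.
One of our sampling arguments resembles that of Karger, Klein and
Tarjan~\cite{KKT95}, and another is an instance of Occam's razor~\cite{BEHW87}.

Section~\ref{abstr} gives the algorithm at an abstract level and proves it
correct.
The data structure is developed in Section~\ref{refpart}.
Section~\ref{stages} contains the dichotomy and the analysis of time
consumption.
In Section~\ref{sorting} we deal with the input format and with the possibility
that a fingerprint lies.
Section~\ref{concl} discusses what remains open.

\section{Abstract Algorithm}\label{abstr}

Let $(Q,\Sigma,\delta,\hat q,F)$ be a PT-DFA, where $\delta$ is a partial
function from $Q\times\Sigma$ to $Q$ that is defined at $m$ points, and
$n=|Q|$.
Two states are \emph{equivalent} if they accept the same language.
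As in~\cite{VL08}, we treat the empty language separately and delete the states
that are unreachable or cannot reach $F$.
After this $n\le m+1$, and the minimal PT-DFA is obtained by merging equivalent
states.
So our task is to find the equivalence classes.

We fix $0<\eps\le 1/8$.
Constant factors may depend on $\eps$, and we assume that $n$ exceeds a
suitable constant.
The algorithm uses the parameters
\[
s=\lceil n^{3/4+\eps}\rceil,\qquad c=\lceil n^{1/2}\rceil,\qquad
u=\lceil n^{1/4}\rceil,\qquad k=\lceil 3(n/s)\ln n\rceil,\qquad
\pi=ku/n\le 1/2 .
\]
A set of states is \emph{small} if it has at most $s$ elements, and \emph{big}
otherwise.

Two states are \emph{together} in a partition $\cP$ of $Q$ if they are in the
same block, and otherwise $\cP$ \emph{separates} them.
The block of $q$ is $\cP(q)$, and $\cP\wedge\cP'$ is the coarsest common
refinement of $\cP$ and $\cP'$.
In the partition $\cP_0$, two states are together if they agree on membership
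in $F$ and have outgoing transitions with the same letters.
All partitions named $\cP$, $\cR$ or $\cZ$ will refine $\cP_0$.
If $p$ and $q$ are together in $\cP_0$ and $\delta(p,a)$ is defined, then
$(\delta(p,a),\delta(q,a))$ is a \emph{successor} of $(p,q)$.

A partition is \emph{sound} if it separates no equivalent states, and
\emph{stable} if the successors of pairs that are together are together.
Because no state accepts the empty language, $\cP_0$ is sound.
States that are together in a stable refinement of $\cP_0$ are equivalent.
We are thus looking for the sound and stable refinement of $\cP_0$.

For $X\subseteq Q$ let $\sig(q,X)=\{a\in\Sigma\mid\delta(q,a)\in X\}$.
The values of $\sig(\cdot,X)$ divide each block into its \emph{$X$-parts}.
A partition is \emph{$X$-stable} if each block has only one $X$-part.
Refinements inherit this property.
The \emph{excess} $\exc(\cP,X)$ is the number of states that remain when a
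largest $X$-part is taken away from each block.
An \emph{$X$-violation} is a pair of states from different $X$-parts of one
block.
A \emph{random pair} of $\cP$ is drawn by choosing $p$ uniformly from $Q$ and
then $q$ uniformly from $\cP(p)$.
Note that also $q$ is uniform on $Q$.
If $C_1,C_2,\ldots$ denote the $X$-parts of a block $C$, then a random pair is
an $X$-violation with probability
\begin{equation}\label{viol}
\frac1n\sum_{C\in\cP}\sum_i|C_i|\Bigl(1-\frac{|C_i|}{|C|}\Bigr)
\ \ge\ \frac{\exc(\cP,X)}{n}.
\end{equation}

Along with a partition we keep a list $\cU$ of \emph{splitters}.
A splitter is a copy of a block, and it does not change when that block is
later divided.
To \emph{split} a block into two or more parts means to replace it by the parts
and add all of them except a largest one to $\cU$.
If the block was big and that largest part is small, then it is added as well.
The following operations are built on this.
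All ties and orderings in them are resolved by fixed rules that use the
numbering of the states.

\begin{description}
\item[$\Refine(X)$]
Splits each block that has several $X$-parts into its $X$-parts.

\item[$\Cut(p,q,X)$]
Here $(p,q)$ must be an $X$-violation.
Let $a$ be the least letter that is in exactly one of $\sig(p,X)$ and
$\sig(q,X)$.
The block of $p$ is split into the states $r$ with $\delta(r,a)\in X$ and the
others.
This separates $p$ and $q$.

\item[$\Close$]
As long as $\cU$ contains a small splitter $X$, removes it and executes
$\Refine(X)$.
\end{description}

Progress is measured by the \emph{weight}
\[
W(\cP)=\sum_{q\in Q}\lg|\cP(q)|\ +\ |\{q\in Q\mid\cP(q)\text{ is big}\}| .
\]
It lies between $0$ and $n(\lg n+1)$ and does not grow under refinement.
A split lowers it by at least the total size of the splitters that it creates.
So any sequence of splits creates splitters of total size at most $n(\lg n+1)$.

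We call a partition \emph{tight} if it is $B$-stable for each of its small
blocks $B$.
The next two lemmas describe the effect of $\Close$.

\begin{lemma}\label{close}
Assume that $\cU$ consists of the blocks of $\cP$, or that $\cP$ and $\cU$ were
produced by one $\Cut$ from a tight partition and an empty list.
Then $\Close$ yields the coarsest tight refinement of $\cP$.
\end{lemma}
\begin{proof}
Let $\cP'$ be any tight refinement of $\cP$.
If $\cP'$ refines the current partition, then every small splitter $X$ is a
union of small blocks of $\cP'$.
So $\cP'$ is $X$-stable and still refines the current partition after
$\Refine(X)$.
By induction $\cP'$ refines the result.

We show that the result is $B$-stable for every small set $B$ that is a block at
some time, in the order in which these sets appear.
This is clear if $B$ is put in $\cU$ or is a block of the tight partition in the
second assumption.
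Otherwise $B$ is what is left of an earlier small block when some small
splitters are taken away.
The result is stable with respect to all of these sets, and their signatures
determine $\sig(\cdot,B)$.
\end{proof}

We denote this refinement by $\cl(\cP)$.
Let $\cP^+$ be the coarsest refinement of $\cP$ that is $B$-stable for all
$B\in\cP$, and let $\cP^*=\cl(\cP^+)$.
These three operators are monotone with respect to refinement.
They leave the partition into equivalence classes unchanged, so they preserve
soundness.

\begin{lemma}\label{local}
Assume that a $\Cut$ followed by $\Close$ turns $\cP$ into $\cP'$ and creates
only small splitters.
Let two states be together in $\cE$ if they belong to exactly the same of these
new splitters.
Then $\cP'=\cP\wedge\cE$, and every successor of a pair that is together in
$\cP'$ is together in $\cE$.
\end{lemma}
\begin{proof}
Each new splitter is a union of blocks of $\cP'$.
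Conversely, a split that separates two states creates a splitter that contains
exactly one of them.
This gives the first claim.
The second holds because $\Close$ has made $\cP'$ stable with respect to every
new splitter.
\end{proof}

The last operation is applied to a partition $\cZ$ and refers to a fixed set
$Y\subseteq Q$.
It does not preserve soundness.

\begin{description}
\item[$\Prune$]
Starts with the partition $\cN$ of $Q$ into singletons, whose blocks we call
\emph{classes}.
Draws $M=\lfloor n/(8u)\rfloor$ independent random pairs of $\cZ$, and for each
of their successors $(x,x')$ merges the classes of $x$ and $x'$.
Let $\cN_0$ be the outcome.
Then merges classes for as long as one of the following rules has an effect.
\begin{itemize}
\item[(R1)] Merge the classes of two states of $Y$ that are together in $\cZ$.
\item[(R2)] Merge two classes that both have more than $u$ states.
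\item[(R3)] Merge the classes of $x$ and $x'$, if $(x,x')$ is a successor of a
pair that is together in $\cZ\wedge\cN$.
\end{itemize}
Finally replaces $\cZ$ by $\cZ\wedge\cN$.
Nothing is added to $\cU$.
\end{description}

\begin{figure}[t]
\begin{tabular}{r@{\quad}l}
1 & $Y$ := the set of $\lceil n^{3/4}\rceil$ independent uniform draws from
    $Q$\\[1.5mm]
  & \underline{Stage 1} (the operations act on $\cZ$)\\
2 & $\cZ$ := $\cP_0$;\ \ $\cU$ := the blocks of $\cP_0$;\ \ $\Close$\\
3 & \tb{while} $\cU\ne\emptyset$ \tb{do}\\
4 & \ind $X$ := the oldest splitter in $\cU$;\ \ draw $k$ independent random
    pairs of $\cZ$\\
5 & \ind \tb{if} none of them is an $X$-violation \tb{then} remove $X$ from
    $\cU$;\ \ $\Refine(X)$\\
6 & \ind \tb{else if} a coin with success probability $\pi$ succeeds \tb{then}
    $\Prune$\\
7 & \ind \tb{else} $\Cut(p,q,X)$, where $(p,q)$ is the first $X$-violation
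    drawn\\
8 & \ind $\Close$\\[1.5mm]
  & \underline{Stage 2}\\
9 & $\cP$ := $\cl(\cP_0)$;\ \ $\cR$ := $\cP$\\
10 & \tb{while} some $y,y'\in Y$ are together in $\cP\wedge\cR$ but not in
    $\cZ$ \tb{do}\\
11 & \ind $(x,x')$ := the first pair on the trail of $(y,y')$ that $\cP$
    separates\\
12 & \ind $(p,q)$ := the preceding pair on the trail;\ \ $X$ := $\cP(x)$\\
13 & \ind $\cU$ := $\emptyset$;\ \ $\cP'$ := the result of $\Cut(p,q,X)$ and
    $\Close$ on a copy of $\cP$\\
14 & \ind \tb{if} the splitters created on line 13 have total size $>c$
    \tb{then} $\cP$ := $\cP'$\\
15 & \ind \tb{else} $\cR$ := $\cR\wedge\cP'$\\[1.5mm]
  & \underline{Stage 3}\\
16 & \tb{return} $(\cP^*)^*$
\end{tabular}
\caption{Abstract algorithm for finding the equivalence classes}\label{algo}
\end{figure}

Figure~\ref{algo} shows the algorithm.
Stage~1 decides equivalence within $Y$.
We will see in Section~\ref{stages} that it terminates with probability~$1$.
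It also provides the \emph{trails} used on line~11, which are defined in the
following proof.

\begin{lemma}\label{stage1}
After Stage~1, two states of $Y$ are equivalent if and only if they are together
in $\cZ$.
If they are not, then their trail leads from them through successors to a pair
that $\cP_0$ separates.
\end{lemma}
\begin{proof}
Call a pair \emph{pruned} if it was together in $\cZ$ until a $\Prune$ separated
it.
By (R1), no pair of states of $Y$ is ever pruned.
By (R3), as long as a pair is together, none of its successors has been pruned.

At the end $\cZ$ is $X$-stable for every splitter $X$ ever created.
If a pair is separated but not pruned, then some splitter contains exactly one
of its states.
Such a pair cannot be a successor of a pair that is together.
So $\cZ$ is stable, and states that are together are equivalent.

Now let $(p,q)$ be separated but not pruned.
If $\cP_0$ separates it, its trail consists of $(p,q)$ alone.
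Otherwise it was separated by $\Refine(X)$ or $\Cut(\cdot,\cdot,X)$ for some
splitter $X$, and $\sig(p,X)\ne\sig(q,X)$.
Take its successor under the least letter in exactly one of these sets.
The successor has exactly one state in $X$, so it was separated at the latest
when $X$ was created.
At that time $p$ and $q$ were together, so the successor is not pruned.
The trail of $(p,q)$ is $(p,q)$ followed by the trail of this successor.
The splitters met along a trail get strictly older.
So the trail is finite, and it shows that $p$ and $q$ are not equivalent.
\end{proof}

Stage~2 builds a sound partition.
It keeps only the cuts with many consequences, so that the result has a short
description.
The other cuts are recovered in one pass by the operator~$^*$.
Let $K=\lfloor n(\lg n+1)/c\rfloor$.

\begin{lemma}\label{stage2}
The assignment on line~14 is executed at most $K$ times, and that on line~15 at
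most $|Y|$ times.
After Stage~2, $\cP$ is sound and $\cP^*$ separates every two inequivalent
states of $Y$.
\end{lemma}
\begin{proof}
The pair $(p,q)$ on line~12 is an $X$-violation of $\cP$, because $x\in X$ and
$x'\notin X$.
As $X$ is a block of $\cP$, the result of the $\Cut$ is refined by $\cP^+$.
By Lemma~\ref{close} and induction, $\cP$ is always tight and sound, and $\cP^*$
refines $\cP'$.
Since $\cP$ only becomes finer, the final $\cP^*$ refines the final
$\cP\wedge\cR$.
Lemma~\ref{stage1} and the condition on line~10 now give the last claim.

Each assignment on line~14 lowers $W(\cP)$ by more than $c$.
When line~15 is executed, all new splitters are small and Lemma~\ref{local}
applies.
The pairs on the trail from $(y,y')$ to $(p,q)$ are together in $\cP$.
If one of them is together in $\cP'$, then the next is together in $\cE$ and
hence in $\cP'$.
But $\cP'$ separates $p$ and $q$, so it separates $y$ and $y'$.
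Therefore line~15 increases the number of blocks of $\cR$ that meet $Y$.
\end{proof}

It remains to show that what is good for the sample is good for all states.

\begin{lemma}\label{stage3}
With probability at least $1-1/n$, line~16 returns the equivalence classes.
\end{lemma}
\begin{proof}
The partition $\cP'$ is determined by $\cP$ and the three states $p$, $q$
and~$x$.
So the final $\cP$ belongs to a family of at most $(n^3+1)^K$ sound partitions
that depends only on the automaton.
For a member $\cP$ of the family, choose one equivalence class inside each big
block of $\cP^*$.
Call the set of the other states of the big blocks a \emph{remainder}.
There are at most $n/s$ big blocks, so the total number of remainders is at most
\[
(n^3+1)^K\,n^{n/s}=\exp\bigl(O(n^{1/2}\lg^2n)\bigr).
\]
A fixed big set is missed by $Y$ with probability at most
$\exp(-n^{3/4}s/n)\le\exp(-n^{1/2+\eps})$.
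Hence, with probability at least $1-1/n$, the set $Y$ meets every big remainder.
Assume that it does.

Consider the final $\cP$.
By Lemma~\ref{stage2}, the states of $Y$ in any one block of $\cP^*$ are
equivalent.
So the classes can be chosen such that the remainder misses $Y$.
That remainder is small.

Let $B$ be a block of $(\cP^*)^*$.
If $B$ is small, then $(\cP^*)^*$ is $B$-stable, because it is tight.
Otherwise let $D$ be the block of $\cP^*$ that contains $B$.
By soundness, the class chosen in $D$ lies within one block of $(\cP^*)^*$.
All other blocks inside $D$ are subsets of the remainder, so they are small.
Thus $B$ is obtained from $D$ by taking away small blocks.
The partition $(\cP^*)^*$ is stable with respect to these, and also with respect
to $D$, because it refines $(\cP^*)^+$.
So it is $B$-stable.
We have shown that it is stable, and it is sound by Lemma~\ref{stage2}.
\end{proof}

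\section{Refinable Partitions with Fingerprints}\label{refpart}

From now on $\Ot(g)$ stands for $O(g\,n^{2\eps}\lg^{O(1)}m)$.
Our data structure holds a refinement $\cP$ of $\cP_0$.
As in~\cite{VL08}, each block is a segment of an array.
So sizes, block indices and random pairs are available in constant time, and
splitting off a given set takes time proportional to its size.
We call this the \emph{plain} partition.
The full structure has three more operations, in which $X$ may be any nonempty
set of states.

\begin{description}
\item[$\Letter(p,q,X)$]
Returns the least letter in exactly one of $\sig(p,X)$ and $\sig(q,X)$, or
reports that there is none.

\item[$\Parts(X)$]
For each block with several $X$-parts, lists all of them except a largest one.

\item[$\Update$]
Divides a block, given all the new parts except a largest one.
\end{description}

\begin{theorem}\label{ds}
$\Letter(p,q,X)$ takes $\Ot(|X|)$ time and $\Parts(X)$ takes
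$\Ot(|X|(1+\exc(\cP,X)))$ time.
Initialization and any sequence of updates take $O(m)+\Ot(n)$ time in total.
\end{theorem}

The rest of this section proves the theorem.
An access to a hash table is counted as one step, which is correct in
expectation.
The structure tests polynomials for being zero by evaluating them at a random
point.
Until Section~\ref{sorting} we assume that all these tests give the right
answer.

\paragraph{Fingerprints.}
The letters are numbers in $\{1,\ldots,m\}$, and each letter $a$ has a random
integer weight $\lambda_a$.
The \emph{row} of a state $q$ is the sparse vector $A_q$, indexed by states, in
which $A_q[x]$ is the sum of $\lambda_a$ over all $a$ with $\delta(q,a)=x$.
The \emph{fingerprint}
\[
f(q,X)=\sum_{x\in X}A_q[x]=\sum_{a\in\sig(q,X)}\lambda_a
\]
identifies $\sig(q,X)$.
We store the transitions of $q$ sorted by end state and then by letter, with
prefix sums of the weights.
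Then $f(q,X)$ is computed in $O(|X|\lg m)$ time, and so is its restriction to
the letters below any given bound.
A binary search on the bound implements $\Letter$.

\paragraph{Groups.}
Let $b=\lceil n^\eps\rceil$.
A \emph{group} is a set of at most $b^2$ states that are together when the group
is created.
Its nonempty intersections with the current blocks are its \emph{cells}.
One state of each cell is its \emph{leader}.
When a cell is divided, the piece that contains the leader keeps it, and the
other pieces get new leaders.

There are two kinds of groups.
Each block has a \emph{base}, which is the block itself or an earlier block that
contains it.
When a block $B$ becomes a base, it is chopped into $\lceil|B|/b^2\rceil$
groups.
These groups are never deleted.
The initial blocks are bases.
When a block with base $B$ is divided, each part with at most $|B|/b$ states
becomes its own base, and the other parts keep $B$.
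Thus a state gets a new base at most $1/\eps$ times.

Furthermore, each block $C$ has a \emph{chain}.
This is a doubly linked list of the leaders of the cells that $C$ has in the
groups of its base.
Any two neighbours in a chain form a group of the second kind, called a
\emph{link}.
A link is deleted when its states cease to be neighbours.
The construction has two properties that we need.
Every state is in $O(1)$ groups.
Any two states of a block are joined by a sequence of states in which
consecutive ones share a cell.

When a block is divided, its largest part inherits the chain.
Leaders that went to other parts are removed from it, or replaced by the new
leader of the same group if there is one.
Each such change creates $O(1)$ links.
The other parts get new chains, and so does the largest part if it becomes a
base.

We charge the new groups to states as follows.
A part $C$ that becomes a base causes $O(|C|)$ new links, and other new groups
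of total size $|C|$.
Consider then a part $C$ that keeps the base $B$ and is not the largest.
If $B$ has only one group, then $C$ causes no links.
Otherwise $C$ has at most $2|B|/b^2\le 2|C|/b$ cells in the groups of $B$, so it
causes $O(|C|/b)$ new links.
A state is in such a part at most $\lg n$ times.
Altogether each state is charged $O(1/\eps+(\lg n)/b)=O(1)$.
Charges stay within a block of $\cP_0$, where all states have equally many
outgoing transitions.
Writing $d(G)$ for this number for the states of a group $G$, and summing over
all groups ever created, we get
\begin{equation}\label{groups}
\sum_G|G|=O(n),\qquad\sum_G|G|\,d(G)=O(m).
\end{equation}
The cells affected by an update are found by inspecting the groups of the states
given to it.
This takes $O(b^2)$ time per given state, and $\Ot(n)$ time in total.

\paragraph{The tree of sums.}
Each member $q$ of a group $G$ has its own random weight $\rho_{G,q}$.
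The vector of $G$ is
\[
V_G=\sum_{q\in G}\rho_{G,q}\,(A_q-A_{\ell(q)}),
\]
where $\ell(q)$ is the leader of the cell of $q$ in $G$.
The groups are placed in the leaves of a $b$-ary tree with $O(n)$ leaves and
constant height.
Each node stores the sum of the vectors of the groups below it in a hash table.

When a piece of a cell gets the leader $\ell'$ instead of $\ell$, the vector
$V_G$ changes by a multiple of $A_\ell-A_{\ell'}$.
This touches $O(d(G))$ entries, \emph{regardless of the size of the piece}, and
it happens fewer than $|G|$ times.
Creating or deleting $G$ touches $O(|G|\,d(G))$ entries.
Each change is repeated in $O(1)$ ancestors.
By~\eqref{groups} the total is $O(m)$, which proves the bound on updates.

\paragraph{Listing the parts.}
A cell is \emph{mixed} if its states do not all have the same $\sig(\cdot,X)$.
The sum of the entries in $X$ of the vector of a node is
\[
\sum_{G}\sum_{q\in G}\rho_{G,q}\bigl(f(q,X)-f(\ell(q),X)\bigr),
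\]
where $G$ ranges over the groups below the node.
As a polynomial in the weights, it is nonzero if and only if one of these groups
has a mixed cell.
Every mixed cell contains a state that is counted in the excess, so there are
$O(\exc(\cP,X))$ mixed cells.
We find them by descending from the root into the nodes with a nonzero sum, and
evaluating $f(\cdot,X)$ on the groups reached.
This fits the claimed time.
By the connection property, the blocks that contain mixed cells are precisely
those with several $X$-parts.

Let $C$ be such a block and $e\ge1$ its contribution to the excess.
We try $j=1,2,4,\ldots$ in turn.
If $|C|\le2j+1$, we evaluate $f(\cdot,X)$ on all of $C$ and are done.
Otherwise we evaluate it on $2j+1$ states of $C$, and let $v$ be a most frequent
value.
Call a state of $C$ \emph{deviant} if its value is not $v$.
We collect the deviant states in the mixed cells of $C$, and then repeatedly
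those that share a cell with a collected state.
The attempt is abandoned as soon as more than $j$ states have been collected.

An attempt that is not abandoned finds every deviant state.
Indeed, follow a connecting sequence from such a state towards a state with
value $v$.
Its first step to a state with value $v$ takes place in a mixed cell.
As at most $j<|C|/2$ states are deviant, $v$ is the value of the largest part,
and sorting the deviant states by value gives the other parts.
If $j\ge e$, then the largest part has a majority among any $2j+1$ states, so
the attempt is not abandoned.
Hence $C$ costs $\Ot(e|X|)$ time.
This completes the proof of Theorem~\ref{ds}.

\section{Block-splitting Stages}\label{stages}

We use one instance of the data structure for $\cZ$, one for $\cP$, and one for
each application of $^*$ on line~16.
All their updates together take $O(m)+\Ot(n)$ time, and are left out of the
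estimates below.

The operation $\Refine(X)$ is a call of $\Parts(X)$ followed by updates.
It creates splitters whose total size is at least the excess.
In each instance, both the sizes of the splitters and these excesses therefore
add up to $O(n\lg n)$.
Consequently,
\begin{equation}\label{cheap}
\text{all calls $\Refine(X)$ in which $|X|$ or the excess is at most $s$ take
$\Ot(ns)$ time in total.}
\end{equation}
This covers $\Close$.
A $\Cut$ takes $\Ot(n)$ time, because it consists of one call of $\Letter$ and
one transition lookup for each state of a block.
We next show that $\Prune$ needs to scan only a small fraction of the
transitions.

\begin{lemma}\label{prunetime}
$\Prune$ can be executed in $O(m/u)+\Ot(nu^2)$ expected time.
\end{lemma}
\begin{proof}
A random pair has on average $m/n$ successors, so $\cN_0$ is found in $O(m/u+n)$
expected time by a graph search.
Let $X_1,X_2,\ldots$ be its classes with at most $u$ states.
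We call $\Parts(X_i)$ for each of them.
This takes $\Ot(n+uS)$ time, where $S=\sum_i\exc(\cZ,X_i)$.

To bound $S$, imagine drawing one more random pair and merging the classes of
its successors.
Let $\Delta_j$ be the decrease in the number of classes caused by the $j$th
pair.
If the extra pair is an $X_i$-violation, then $X_i$ takes part in a merger.
So there are at most $2\Delta_{M+1}$ such indices $i$, and \eqref{viol} gives
$\mathbf{E}S\le2n\,\mathbf{E}\Delta_{M+1}$.
The decrease caused by a given pair can only become smaller if more mergers
precede it.
As the pairs are independent and identically distributed,
$\mathbf{E}\Delta_j$ does not grow with $j$.
The $\Delta_j$ add up to less than $n$, so
$\mathbf{E}\Delta_{M+1}\le n/(M+1)\le8u$.
Thus $\mathbf{E}S\le16nu$.

Let $L(q)$ be the set of the $i$ such that $\Parts(X_i)$ listed $q$.
Then $\sum_q|L(q)|=S$, and every $X_i$-violation $(p,q)$ has
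$i\in L(p)\cup L(q)$.

We now rebuild $\cN_0$ from singletons, apply (R1), and apply (R2) whenever it
becomes possible.
During these and all later mergers, each block of $\cZ\wedge\cN$ has a
representative.
When two such blocks unite, their representatives are put in a work list as a
pair, and the one with the larger $L$ retires.
The blocks that unite are found by scanning the smaller of the merged classes,
in $\Ot(n)$ time in total.
Each state retires at most once, so the sum of $|L(p)|+|L(q)|$ over the pairs is
at most $2S$.
The pairs connect every block of $\cZ\wedge\cN$.
By transitivity it suffices to enforce (R3) for them.

For a pair $(p,q)$ from the work list, we do the following for each
$i\in L(p)\cup L(q)$.
As long as the class $V$ that contains $X_i$ has at most $u$ states and
$\Letter(p,q,V)$ returns a letter $a$, we merge the classes of $\delta(p,a)$ and
$\delta(q,a)$.
Suppose that after this some successor of $(p,q)$ has its states $x$ and $x'$ in
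different classes.
By (R2) one of these classes, say that of $x$, has at most $u$ states.
Then $x\in X_i$ and $x'\notin X_i$ for some $i$, and $i\in L(p)\cup L(q)$.
When the loop for $i$ stopped, $V$ had at most $u$ states and contained $x$ but
not $x'$.
This is a contradiction.

Each call of $\Letter$ takes $\Ot(u)$ time, and either causes a merger or ends a
loop.
There are thus at most $n+2S$ calls, which take $\Ot(nu^2)$ expected time.
\end{proof}

We come to the dichotomy.
Consider line~4, where $\cU$ contains no small splitter.
We say that an $X$-violation $(p,q)$ is \emph{local} if $\Cut(p,q,X)$ followed
by $\Close$ would put at most $u$ distinct states into new splitters, and would
keep together all states of $Y$ that are now together.
The algorithm never tests this condition.

\begin{lemma}\label{prunelocal}
If $(p,q)$ is a local $X$-violation, then $\Prune$ separates $p$ and $q$ with
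probability at least $3/4$.
\end{lemma}
\begin{proof}
Let $\cZ'$ be the partition that the $\Cut$ and $\Close$ would produce, and $T$
the union of the splitters that they would create.
Since $|T|\le u\le s$, Lemma~\ref{local} gives a partition $\cE$ with
$\cZ'=\cZ\wedge\cE$.
One block of $\cE$ is $Q\setminus T$.
Each of the $2M$ states drawn by $\Prune$ is uniform on $Q$.
So with probability at least $1-2Mu/n\ge3/4$, none of them is in $T$.
We show that in this case $\cN$ refines $\cE$ at all times.

The drawn pairs are together in $\cZ$ and in $\cE$, and hence in $\cZ'$.
By Lemma~\ref{local} their successors are together in $\cE$, so $\cN_0$ refines
$\cE$.
Rule (R1) merges states that are together in $\cZ'$, by locality.
A class with more than $u$ states is not a subset of $T$, so it lies in the
block $Q\setminus T$.
This takes care of (R2).
A pair that is together in $\cZ\wedge\cN$ is together in $\cZ'$, so
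Lemma~\ref{local} takes care of (R3).

It follows that $\cZ\wedge\cN$ refines $\cZ'$, which separates $p$ and $q$.
\end{proof}

\begin{lemma}\label{iterations}
The expected number of iterations of lines~4\ldots8 is $O(n^{3/4}\lg n)$.
\end{lemma}
\begin{proof}
Let $\mu$ be the probability that a random pair is an $X$-violation at the
beginning of an iteration.
If $\mu<1/(2k)$, then line~5 removes $X$ with probability at least $1/2$.
There are only $O((n/s)\lg n)$ big splitters, so this also bounds the expected
number of such iterations.

For the other iterations we use the potential
\[
\Phi=W(\cZ)+u\cdot\bigl(|Y|-\text{the number of blocks of $\cZ$ that meet
$Y$}\bigr).
\]
It is nonnegative, never grows, and is initially $O(n\lg n)$.
Let $\mu\ge1/(2k)$.
Then a violation is drawn with probability at least $1-\exp(-1/2)>1/3$.
Let $\varphi$ be the probability that a random pair is local, given that it is
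an $X$-violation.
If line~7 is executed, then $(p,q)$ is not local with probability $1-\varphi$,
and in that case lines~7 and~8 lower $\Phi$ by at least $u$.

Assume instead that $\Prune$ is executed and turns $\cZ$ into $\cZ'$.
The decrease of $\Phi$ is at least
\[
\sum_{q\in Q}\lg\frac{|\cZ(q)|}{|\cZ'(q)|}\ \ge\
\sum_{q\in Q}\Bigl(1-\frac{|\cZ'(q)|}{|\cZ(q)|}\Bigr).
\]
The right-hand side is $n$ times the probability that $\cZ'$ separates a random
pair of $\cZ$.
By Lemma~\ref{prunelocal}, its expectation is at least $\frac34n\varphi\mu$.

Since $\pi\le1/2$ and $\pi n\mu\ge u/2$, the expected decrease of $\Phi$ in the
iteration is at least
\[
\tfrac13\Bigl((1-\pi)(1-\varphi)u+\tfrac34\pi n\varphi\mu\Bigr)\ \ge\
\tfrac13\Bigl(\tfrac12(1-\varphi)u+\tfrac38\varphi u\Bigr)\ \ge\ \frac u8 .
\]
This holds whatever has happened before.
So the expected number of these iterations is $O((n/u)\lg n)$.
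\end{proof}

\begin{theorem}\label{time}
If no fingerprint test errs, the algorithm in Figure~\ref{algo} runs in
$O(m)+\Ot(n^{7/4+\eps})$ expected time.
\end{theorem}
\begin{proof}
\emph{Stage 1.}
Let $I=O(n^{3/4}\lg n)$ be the expected number of iterations.
The pairs drawn on line~4 are tested by marking $X$ and scanning their
transitions.
Over all iterations this takes expected time
\[
O\bigl(I(n+km/n)\bigr)=\Ot(n^{7/4})+O(mn^{-\eps}\lg^2n)=\Ot(n^{7/4})+O(m).
\]
The cuts take $\Ot(In)=\Ot(n^{7/4})$.
The expected number of prunings is $\pi I=O(n^{1/4-\eps}\lg^2n)=O(n^{1/4})$.
By Lemma~\ref{prunetime} they take $O(m)+\Ot(n^{7/4})$.
The calls of $\Refine$ are covered by~\eqref{cheap}, except those on line~5 with
an excess above $s$.
By~\eqref{viol}, an iteration makes such a call with probability at most
$(1-s/n)^k\le n^{-3}$.
The call takes $\Ot(n^2)$ time, so its contribution is negligible.

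\emph{Stage 2.}
By Lemma~\ref{stage2} there are $O(n^{3/4})$ iterations.
We show that each takes $\Ot(n)$ time, apart from the assignment on line~14.
This is clear for lines~10 and~15.
During Stage~1 we record the tree of all blocks and the operation that divided
each.
A lowest common ancestor query then tells which splitter $X$ separated a given
pair, and $\Letter$ gives the next pair of the trail in $\Ot(|X|)$ time.
The splitters along a trail are distinct, so lines~11 and~12 take $\Ot(n)$ time.

Line~13 is run on a copy of the \emph{plain} partition only, and it is
interrupted once the total size of the new splitters exceeds $c$.
To execute $\Refine(X)$ on the copy, we call $\Parts(X)$ in the unchanged
structure for $\cP$.
The answer suffices, because the copy refines $\cP$.
The call is allowed the $\Ot(c|X|)$ steps that it needs if
$\exc(\cP,X)\le c$.
If the excess is larger, then the condition on line~14 is true and we may
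interrupt line~13.
The reason is that the states of a block of $\cP$ that enter no new splitter
stay together in $\cP'$, and so lie in one $X$-part.
The processed splitters have total size at most $c$.
So in $\Ot(n+c^2)=\Ot(n)$ time we either obtain $\cP'$, or learn that the
condition is true.
If it is true, the $\Cut$ and $\Close$ are executed on the full structure for
$\cP$.
These calls of $\Close$, and line~9, are covered by~\eqref{cheap}.

\emph{Stage 3.}
The partitions $\cP^+$ and $(\cP^*)^+$ are computed in $O(m)$ time, as explained
in the next section.
Each is followed by one $\Close$ on a new instance of the structure.
\end{proof}

\section{Sorting Transitions and Checking the Result}\label{sorting}

We assume that the transitions are given as a list in any order, that the states
are numbered consecutively, and that a letter fits in a word.
After the useless states have been deleted, the letters that occur are renamed
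to $1,2,\ldots$ with a hash table.
Radix sort then orders the transitions of each state by letter, and in a second
copy by end state and letter.
To find $\cP^+$, we form for each state the string that consists of its block
and of the letters and end blocks of its transitions, and group equal strings.
This takes $O(m)$ time by lexicographic sorting~\cite{AHU74}.
The partition $\cP_0$ is found similarly.
These computations use no fingerprints.

The weights $\lambda_a$ and $\rho_{G,q}$ are drawn independently and uniformly
from $\{1,\ldots,m^7\}$, so all numbers fit in $O(1)$ words.
We stop the algorithm if it has used $m^2$ steps, or if an operation cannot be
carried out.
Compare it with an \emph{ideal} run that makes the same other random choices but
treats the weights as indeterminates.
Fingerprints and node sums affect the partitions only through equality tests.
So the polynomials formed by the ideal run do not depend on the values of the
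weights.
They have degree at most two.
The first $m^2$ of them give rise to at most $m^4$ comparisons with each other
or with zero.
Each comparison errs with probability at most $2/m^7$~\cite{Sch80}.
Hence the real run departs from the ideal one with probability at most $2/m^3$.

A wrong result can be detected.
The check compares only neighbours in a suitable order, in the manner of the
suffix array checker of~\cite{BK03}.

\begin{lemma}\label{check}
There is a check that takes $O(m)+\Ot(ns)$ time and accepts only if line~16 has
returned the equivalence classes.
It accepts if this is the case and no fingerprint test has erred.
\end{lemma}
\begin{proof}
Stability is checked by one application of $^+$.
For soundness, number the steps that lead from $\cP_0$ to the result in
Stages~2 and~3, ignoring the work on copies.
Stage~1 only influences which steps are taken.
An application of $^+$ preserves soundness.
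So does a $\Cut$, whichever letter it uses, because its $X$ is a block and the
transitions are looked up directly.
A step $\Refine(X)$ preserves soundness if the new parts of each block are
really its $X$-parts.

During such a step we evaluate $f(\cdot,X)$ on one state of each new part, and
verify that the parts of a block have different values.
Different values always mean different signatures.
This takes $\Ot(ns)$ time in total, since $X$ is small and there are $O(n)$ new
parts.
It remains to verify that the partition is $X$-stable after the step.

Let $t(x,x')$ be the number of the first step $\Refine(X)$ such that $X$
contains exactly one of $x$ and $x'$.
Let $\tau(p,q)$ be the number of the step that separates $p$ and $q$.
Both are $\infty$ if there is no such step.
If we intersect the partition $\{Q\}$ with these sets $X$ and their complements
in turn, and record the tree of the resulting blocks, then $t$ is a lowest
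common ancestor query.
The tree is built in $O(n\lg n)$ time and a query takes constant
time~\cite{HT84}.

Order the states such that every block formed by the numbered steps, and every
block of $\cP_0$, is an interval.
For all neighbours $p$ and $q$ that are together in $\cP_0$, and each of their
successors $(x,x')$, we verify that $t(x,x')\ge\tau(p,q)$.
This takes $O(m)$ time.
The condition says that neighbours that are still together after a step
$\Refine(X)$ have the same $\sig(\cdot,X)$.
As blocks are intervals, it holds if and only if every such step leaves the
partition $X$-stable.
\end{proof}

\begin{theorem}\label{main}
For every fixed $\eps>0$, a PT-DFA with $n$ states and $m$ transitions can be
minimized in $O(m+n^{7/4+\eps})$ expected time on a word RAM with words of
logarithmic length.
The output is always the minimal PT-DFA.
\end{theorem}
\begin{proof}
We run the algorithm in Figure~\ref{algo} and the check.
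If the algorithm is stopped or the check rejects, we use the $O(m\lg n)$
algorithm of~\cite{VL08} instead.
The output is correct by Lemma~\ref{check}.

Runs that depart from the ideal one have probability $O(m^{-3})$ and take
$O(m^2)+\Ot(ns)$ time, so they are negligible.
Consider the other runs.
Their expected time is bounded by Theorem~\ref{time} and Lemma~\ref{check},
apart from the fallback.
If such a run is stopped, then the fallback takes at most a constant times the
time already spent.
By Lemma~\ref{stage3} the check rejects with probability at most $1/n$, which
adds $O(m)$ to the expectation.

The total is $O(m+n^{7/4+3\eps}\lg^{O(1)}m)$.
If $m\ge n^3$, the second term is $O(m)$.
Otherwise it is $O(n^{7/4+4\eps})$.
Replacing $\eps$ by $\min(\eps/4,1/8)$ gives the claim.
\end{proof}

\section{Conclusions}\label{concl}

The factor $\lg n$ in the time needed for DFA minimization is not inherent when
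the alphabet is large.
Every total DFA with at least $n^{3/4+\eps}$ letters can be minimized in
expected time proportional to the size of its transition table.
The algorithm needs only one property of $\cP_0$, namely that states in the same
block have the same outgoing letters.
The same bound therefore holds for Moore and Mealy machines, and for
bisimilarity on deterministic labelled transition systems.
We have not implemented the algorithm, and we make no claim about its speed in
practice.

The exponent $7/4$ balances three costs.
Small splitters take about $ns$ time, the cuts of Stage~1 about $n^2/u$, and the
prunings about $(n/s)\cdot nu^2$.
Each pruning starts from scratch, so a way of reusing earlier prunings might
lower the exponent.
Whether $O(m+n^{1+\eps})$ is possible remains open, and so does the question
whether two-letter DFAs can be minimized in $o(n\lg n)$ time.

\end{document}
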